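# On Fejér Monotone Acceleration for the Convex Feasibility Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical projection methods, including the Circumcentered-Reflection method (CRM), are Fejér monotone: no iteration moves away from any solution. The known schemes with optimal worst-case rates give up this guarantee. We determine whether it has to be given up. For convex feasibility it does not. We present a Fejér monotone circumcenter method, with the cost per iteration of CRM and with no parameters or restarts, whose infeasibility is $O(1/k)$ for arbitrary closed convex sets. It adapts by itself to every linear or Hölder error bound with the optimal order, and a variant has bounds independent of the number of sets. For general fixed point problems the answer is the opposite. Every method that is Fejér monotone for all firmly nonexpansive operators has residual $\Omega(1/\sqrt{k\log k})$ on the Douglas–Rachford operator of two subspaces, whatever its memory, although $O(1/k)$ is attainable without monotonicity.

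## 1 Introduction

Let $X_1,\dots,X_m$ be closed convex subsets of a real Hilbert space $\mathcal H$ with a common point. The convex feasibility problem is

$$\text{Find } x^*\in X:=\bigcap_{i=1}^m X_i, \tag{1}$$

where the sets are accessed through their projections $P_{X_i}$. Pierra's product space [21] turns (1) into the search for a point common to a closed convex set $K$ and an affine subspace $U$.

For that problem, Behling, Bello-Cruz and Santos [6] proved that CRM converges. They also proved that a CRM step lands at least as close to every solution as a step of the method of alternating projections (MAP) or of the Douglas–Rachford method (DRM). Their convergence proof rests on *Fejér monotonicity*,

$$\|z^{k+1}-s\|\le\|z^k-s\|\qquad\text{for every solution } s \text{ and every } k,$$

which is also the organizing principle of most splitting methods [10]. They closed by asking for rates under linear and Hölder error bounds.

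The rates found since then improve on MAP in the constants, but not in the worst-case order. Under a linear error bound with constant $\omega$, CRM contracts the distance to the solutions by $\sqrt{(1-\omega^2)/(1+\omega^2)}$, against $\sqrt{1-\omega^2}$ for MAP [2]; see [8] for subspaces. Both may need about $\omega^{-2}$ iterations to halve that distance. Centralized circumcenters [5, 7] converge superlinearly for smooth sets. Methods that store supporting halfspaces [12, 19] can do so with a memory that depends on the dimension. To our knowledge, none of these methods has a dimension-free bound of better order than MAP on general convex sets.

Better orders are available if monotonicity is dropped. Nesterov's method [18] lowers the infeasibility from $O(1/\sqrt k)$ to $O(1/k)$, and with restarts [22] it lowers $\omega^{-2}$ to $\omega^{-1}$. It overshoots already for two lines in the plane. Likewise, for a firmly nonexpansive operator, Halpern's iteration lowers the residual from $O(1/\sqrt k)$ to the optimal $O(1/k)$ [16, 20], by pulling the iterates back toward the starting point.

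*Can a Fejér monotone method be accelerated?* We require every point at which the operator is evaluated to belong to the monotone sequence. Otherwise a nonmonotone scheme could be hidden between two reported iterates. The answer has two parts.

**For convex feasibility, acceleration is possible.** Our method, called aCRM, makes a MAP step and then moves toward a circumcenter, by at most half of the current gap between the sets. Its iterates are Fejér monotone with respect to $S=K\cap U$, and its MAP points $w^k$ satisfy

$$\operatorname{dist}(w^{j+n},K)\le \frac{9\operatorname{dist}(z^j,S)}{n+9}\qquad\text{for all } j,n\ge 0 .$$

Since this holds from every iterate $z^j$, no restart is needed. Under the error bound $\operatorname{dist}(x,K)\ge\omega\operatorname{dist}(x,S)^p$, the worst-case iteration counts compare as follows.

| Goal | MAP and CRM | aCRM (optimal order) |
|---|---|---|
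| $\operatorname{dist}(\cdot,K)\le\varepsilon$, no error bound | $O(\varepsilon^{-2})$ | $O(\varepsilon^{-1})$ |
| $\operatorname{dist}(\cdot,S)\le\varepsilon$, $p=1$ | $O(\omega^{-2}\log\varepsilon^{-1})$ | $O(\omega^{-1}\log\varepsilon^{-1})$ |
| $\operatorname{dist}(\cdot,S)\le\varepsilon$, $p>1$ | $O(\omega^{-2}\varepsilon^{-2(p-1)})$ | $O(\omega^{-1}\varepsilon^{-(p-1)})$ |

**For general firmly nonexpansive operators, acceleration is impossible.** No Fejér monotone method improves on the plain iteration by more than a factor $O(\sqrt{\log k})$. The same holds for all relaxed and inertial iterations with nonnegative parameters.

The orders in the last column are known for restarted Nesterov-type schemes. What is new is that Fejér monotone iterates attain them, and that this fails for fixed point problems.

Two earlier ideas enter aCRM. Summarizing the past in one halfspace goes back to Haugazeau [14]. Evaluating between a descent point and a projection onto an outer model is the device of Lan's accelerated level methods [15]; see also [11], and [3] for Polyak steps with momentum. Those methods come with no Fejér guarantee for their evaluation points. We project the current MAP point instead of an anchor or a previous projection, which leads to a different potential (Lemma 3). The closest lower bound we know is the $\Omega(1/\sqrt k)$ bound of Golowich, Pattathil and Daskalakis [13] for stationary linear methods. Here the coefficients may be arbitrary functions of the entire past.

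Section 2 treats a convex set and an affine subspace, and Section 3 treats Problem (1). Section 4 proves the impossibility result. Section 5 lists what remains open.

## 2 aCRM for the intersection of a convex set and an affine subspace

Let $K\subset\mathcal H$ be closed and convex, let $U\subset \mathcal H$ be a closed affine subspace, and assume $S:=K\cap U\ne\varnothing$. For $x,z\in U$ put

$$\rho(x):=\operatorname{dist}(x,K),\qquad w(z):=P_UP_K(z),\qquad e(z):=\|P_K(z)-w(z)\| .$$

The function $\rho$ is convex and $1$-Lipschitz on $U$, and it vanishes exactly on $S$. In particular $\rho\le\operatorname{dist}(\cdot,S)$. The convergence proofs use only these facts and the next lemma.

**Lemma 1 (information carried by a MAP step).** *Let $z\in U$, $w=w(z)$, $e=e(z)$ and $g=z-w$. Then $\rho(w)\le e$ and*

$$\langle g,x-w\rangle+e^2\le\sqrt{e^2+\|g\|^2}\;\rho(x)\qquad\text{for all }x\in U. \tag{2}$$

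*Proof.* Let $y=P_K(z)$. The first claim holds because $y\in K$. Since $w-y$ is orthogonal to $U-U$, the left side of (2) equals $\langle z-y,x-y\rangle$, and $\|z-y\|^2=e^2+\|g\|^2$. As $\langle z-y,P_K(x)-y\rangle\le0$, we obtain

$$\langle z-y,x-y\rangle\le\langle z-y,x-P_K(x)\rangle\le\|z-y\|\rho(x). \qquad\square$$

**Definition 1 (aCRM).** Take $z^0\in U$ and $Q_{-1}:=U$. For $k\ge 0$ let $w^k:=w(z^k)$, $e_k:=e(z^k)$ and $g^k:=z^k-w^k$. If $e_k=0$, then $w^k\in S$ and the method stops; we set $z^j=w^j=w^k$ and $e_j=0$ for $j>k$. Otherwise,

$$
\begin{aligned}
H_k&:=\{x\in U\mid\langle g^k,x-w^k\rangle+e_k^2\le0\},\\
c^k&:=P_{Q_{k-1}\cap H_k}(w^k),\qquad d_k:=\|c^k-w^k\|,\\
Q_k&:=\{x\in U\mid\langle c^k-w^k,x-c^k\rangle\ge0\},\\
z^{k+1}&:=w^k+\min\Big\{1,\frac{e_k}{2d_k}\Big\}(c^k-w^k).
\end{aligned}
$$

The set $H_k$ is the trace on $U$ of the halfspace supporting $K$ at $P_K(z^k)$. By [6, Lemma 3], $P_{H_k}(w^k)=P_{H_k}(z^k)$ is the CRM point of $z^k$.

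The point $c^k$ is the projection of $w^k$ onto one of the hyperplanes bounding $Q_{k-1}$ and $H_k$, or onto their intersection. In the latter case it is the circumcenter of $w^k$ and its two reflections through these hyperplanes. An iteration thus costs one projection onto $K$, one onto $U$, and a $2\times2$ linear system.

**Lemma 2 (well-definedness and Fejér monotonicity).** *The method is well defined. If $e_k>0$, then $S\subset Q_k$ and*

$$0<\frac{e_k^2}{\|g^k\|}\le d_k\le\operatorname{dist}(w^k,S). \tag{3}$$

*For every $k$ and every $s\in S$,*

$$\|z^{k+1}-s\|^2\le\|w^k-s\|^2\le\|z^k-s\|^2-\|g^k\|^2-2e_k^2. \tag{4}$$

*Proof.* By (2), $\langle g^k,w^k-s\rangle\ge e_k^2$ for $s\in S$. Expanding $\|(w^k-s)+g^k\|^2$ gives the second inequality in (4). The first one is trivial if $e_k=0$.

Let $e_k>0$ and assume inductively that $S\subset Q_{k-1}$. We have just seen that $S\subset H_k$. Hence $c^k$ exists, $d_k\le\operatorname{dist}(w^k,S)$, and $\|c^k-s\|\le\|w^k-s\|$. The characterization of projections yields $S\subset Q_{k-1}\cap H_k\subset Q_k$.

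From $c^k\in H_k$ we get $e_k^2\le\|g^k\|d_k$, which completes (3). Finally, $z^{k+1}$ lies on the segment $[w^k,c^k]$, which gives the first inequality in (4). $\square$

By (3), $d_k$ is a computable lower bound on the distance to the solutions. The next lemma is the source of the acceleration: at each step, either the gap shrinks or this lower bound grows.

**Lemma 3 (growth of the potential).** *If $e_k>0$ and $e_{k+1}>0$, then*

$$\frac{d_{k+1}}{e_{k+1}^2}\ge\frac{d_k}{e_k^2}+\frac1{4e_k}. \tag{5}$$

*Proof.* The claim is invariant under dilations, so assume $e_k=1$. Write

$$d=d_k,\qquad \sigma=\min\{d,\tfrac12\},\qquad v=\frac{c^k-w^k}{d},\qquad g=g^{k+1},\qquad b=c^{k+1}-w^{k+1},$$

$$t=e_{k+1},\qquad \ell=\sqrt{t^2+\|g\|^2},\qquad\gamma=\langle g,v\rangle .$$

Then $w^{k+1}=w^k+\sigma v-g$, and we must show that $\|b\|\ge t^2(d+\frac14)$.

Apply (2) at $z^{k+1}$ with $x=w^k$, using $\rho(w^k)\le1$. Then express the inclusions $c^{k+1}\in Q_k$ and $c^{k+1}\in H_{k+1}$. This gives, in order,

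$$\ell(\ell-1)\le\sigma\gamma,\qquad\langle v,b\rangle\ge d-\sigma+\gamma,\qquad-\langle g,b\rangle\ge t^2. \tag{6}$$

Suppose first that $\sigma<\frac12$ and $\gamma<0$. Then $d<\frac12$ and $\|g\|\le\ell<1$. The last inequality in (6) gives $\|b\|\ge t^2\ge t^2(d+\frac14)$.

In all other cases $\sigma\gamma\le\gamma/2$, so

$$\gamma\ge2\ell(\ell-1)\ge-\tfrac12. \tag{7}$$

Together with $\gamma\le\ell$, this gives $\ell\le\frac32$. Thus $q:=1-\gamma/2$ is positive. For $a:=t^2v-qg$, inequalities (6) and (7) yield

$$\langle a,b\rangle\ge t^2(d-\sigma+\gamma+q)=t^2\big(d-\sigma+1+\tfrac\gamma2\big)\ge t^2\big(d+\tfrac14\big).$$

It remains to prove that $\|a\|\le1$. Let $h:=\|g\|^2-\gamma^2$. Then $t^2=\ell^2-\gamma^2-h$, so $h\in[0,\ell^2-\gamma^2]$ and

$$\|a\|^2=(\ell^2-\gamma^2-q\gamma-h)^2+q^2h .$$

For fixed $\ell$ and $\gamma$, the right side is convex in $h$. It therefore suffices to check the two endpoints.

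At $h=0$ it is the square of $\ell^2-\gamma-\gamma^2/2$. By $\ell^2\ge\gamma^2$ and (7),

$$-\tfrac12\le\tfrac{\gamma^2}2-\gamma\le\ell^2-\gamma-\tfrac{\gamma^2}2\le\ell^2-2\ell(\ell-1)=1-(1-\ell)^2\le1 .$$

At $h=\ell^2-\gamma^2$ it is the square of $q\ell$. By (7),

$$0\le q\ell\le\ell+\ell^2-\ell^3=1-(1-\ell)^2(1+\ell)\le1. \qquad\square$$

We can now prove the first main result.

**Theorem 1 (Fejér monotone acceleration).** *For every $z^0\in U$, the sequence $z^0,w^0,z^1,w^1,\dots$ is Fejér monotone with respect to $S$, and*

$$\rho(w^{j+n})\le e_{j+n}\le\frac{9\operatorname{dist}(z^j,S)}{n+9}\qquad\text{for all }j,n\ge0. \tag{8}$$

*Moreover, $\rho(z^{k+1})\le\frac32e_k$, and $(z^k)$ converges weakly to a point of $S$. If $\mathcal H$ is finite-dimensional, then $\rho(z^k)=o(1/k)$.*

*Proof.* Fejér monotonicity is (4). For (8) we may assume $e_{j+n}>0$. Put $R:=\operatorname{dist}(z^j,S)$ and

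$$\theta_k:=\frac{\sqrt{Rd_k}}{e_k},\qquad j\le k\le j+n .$$

By (3) and (4) we have $d_k\le R$, hence $e_k\le R/\theta_k$. They also give $\theta_j^2\ge R/\|g^j\|\ge1$. If $\theta_k\ge1$ and $k<j+n$, then (5) gives

$$\theta_{k+1}^2\ge\theta_k^2+\frac R{4e_k}\ge\theta_k^2+\frac{\theta_k}4\ge\Big(\theta_k+\frac19\Big)^2 .$$

So $\theta_{j+n}\ge1+n/9$, which proves (8).

Next, $\|z^{k+1}-w^k\|\le e_k/2$ implies $\rho(z^{k+1})\le\frac32e_k\to0$. Since $\rho$ is weakly lower semicontinuous, every weak cluster point of $(z^k)$ lies in $S$. A Fejér monotone sequence with this property converges weakly to a point of $S$ [4, Theorem 5.5].

In finite dimension $\operatorname{dist}(z^j,S)\to0$. The last claim then follows from (8) with $j=\lfloor k/2\rfloor$. $\square$

**Theorem 2 (rates under error bounds).** *Let $R:=\operatorname{dist}(z^0,S)>0$. Suppose that, for some $\omega>0$ and $p\ge1$,*

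$$\rho(x)\ge\omega\operatorname{dist}(x,S)^p\qquad\text{for all }x\in U\text{ with }\|x-P_S(z^0)\|\le R. \tag{9}$$

*Then $(z^k)$ converges in norm to some $z^*\in S$, and $\|z^k-z^*\|\le2\operatorname{dist}(z^k,S)$. For $0<\varepsilon<R$, we have $\operatorname{dist}(z^k,S)\le\varepsilon$ as soon as*

$$k\ge\frac{18}\omega\Big\lceil\log_2\frac R\varepsilon\Big\rceil\quad\text{if }p=1,\qquad\quad k\ge\frac{18}{\omega(1-2^{1-p})}\Big(\frac2\varepsilon\Big)^{p-1}\quad\text{if }p>1 .$$

*Proof.* By (4), all iterates lie in the ball where (9) holds. Let $r_i:=2^{-i}R$ and $M_i:=18r_i^{1-p}/\omega$. Applying (9) at $z^0$ gives $\omega R^{p-1}\le1$, so $M_i\ge18$.

Suppose that $\operatorname{dist}(z^j,S)\le2r_i$, and take $n:=\lfloor M_i\rfloor-1$. By (8),

$$\rho(w^{j+n})\le\frac{18r_i}{M_i}=\omega r_i^p .$$

Then (9) and (4) give $\operatorname{dist}(z^{j+n+1},S)\le r_i$. Thus the $i$-th halving takes at most $M_i$ iterations. Summing over $i\le I:=\lceil\log_2(R/\varepsilon)\rceil$ and using $r_I>\varepsilon/2$ gives the stated bounds.

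For $l\ge k$, Fejér monotonicity with respect to $P_S(z^k)$ gives $\|z^l-z^k\|\le2\operatorname{dist}(z^k,S)$. The remaining claims follow. $\square$

The method uses neither $\omega$ nor $p$. For convex polynomial constraints in $\mathbb R^n$, a bound of the form (9) always holds for some $p$; see [9].

**Remark 1 (the orders are optimal).** The classical hard quadratic [18, Section 2.1] can be realized by two subspaces. Let $A$ be a self-adjoint operator on a Hilbert space $\mathcal G$ with $\omega^2\le A\le 1$, where $0<\omega<1$. In $\mathcal G\times\mathcal G$ take

$$U=\mathcal G\times\{0\},\qquad K=\{((I-A)^{1/2}y,\,A^{1/2}y)\mid y\in\mathcal G\} .$$

Identifying $U$ with $\mathcal G$, we have $S=\{0\}$, $z-w(z)=Az$ and $\rho(z)^2=\langle z,Az\rangle\ge\omega^2\|z\|^2$.

Let $\mathcal G=\ell^2$ and $A=\omega^2I+\frac{1-\omega^2}4\operatorname{tridiag}(-1,2,-1)$. Let $z^0$ be proportional to $(1,q,q^2,\dots)$, where $q=\frac{1-\omega}{1+\omega}$. Then $Az^0$ is supported on the first coordinate. A method moving in the span of the vectors $z^j-w(z^j)$ changes at most $k$ coordinates in $k$ steps, so $\|z^k\|\ge q^k\|z^0\|$.

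This matches the case $p=1$ of Theorem 2. Taking $\omega=1/(2k+1)$ matches (8). For $p>1$, take $\|z^0\|=2\varepsilon$ and replace $\omega$ by $\omega(2\varepsilon)^{p-1}$. For the removal of the span condition, see [17].

By contrast, for $A=\operatorname{diag}(1,\omega^2)$, CRM maps $(\pm\omega,1)$ to $\frac{1-\omega^2}{1+\omega^2}(\mp\omega,1)$. So CRM does need order $\omega^{-2}$ steps to halve the distance.

## 3 aCRM for general convex intersection

Equip $\mathcal H^m$ with the inner product $\frac1m\sum_i\langle x_i,y_i\rangle$. Let $K=X_1\times\dots\times X_m$ and let $U$ be the diagonal. Section 2 then applies to Problem (1), with

$$w(z)=\frac1m\sum_iP_{X_i}(z),\qquad e(z)^2=\frac1m\sum_i\|P_{X_i}(z)-w(z)\|^2,\qquad\rho(x)^2=\frac1m\sum_i\operatorname{dist}(x,X_i)^2 .$$

For the largest violation, this loses a factor $\sqrt m$. A second circumcenter removes the loss; the idea parallels Nesterov's treatment of minimax problems [18, Section 2.3].

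Put $U:=\mathcal H$, $S:=X$ and $\rho(x):=\max_i\operatorname{dist}(x,X_i)$. Let $w(z)$ and $e(z)$ now be the *center and radius of the smallest ball containing* $P_{X_1}(z),\dots,P_{X_m}(z)$. The center is the circumcenter of some of these points. It is found from a quadratic program over the simplex in $\mathbb R^m$, and for $m=2$ it is the midpoint.

**Lemma 4 (information carried by the smallest ball).** *Lemma 1 holds for these $w$, $e$ and $\rho$.*

*Proof.* Let $y_i=P_{X_i}(z)$. Since $\|w-y_i\|\le e$ for all $i$, we have $\rho(w)\le e$.

The optimality condition for the smallest ball gives convex weights $\mu_i$ such that $w=\sum_i\mu_iy_i$ and $\|y_i-w\|=e$ whenever $\mu_i>0$. Therefore

$$\sum_i\mu_i\langle z-y_i,x-y_i\rangle=\langle g,x-w\rangle+e^2,\qquad\sum_i\mu_i\|z-y_i\|^2=\|g\|^2+e^2 .$$

As in Lemma 1, $\langle z-y_i,x-y_i\rangle\le\|z-y_i\|\rho(x)$ for each $i$. The Cauchy–Schwarz inequality now gives (2). $\square$

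**Theorem 3 (aCRM for general convex intersection).** *Run Definition 1 with the smallest-ball choice of $w$ and $e$, from any $z^0\in\mathcal H$. Then Theorems 1 and 2 hold with $S=X$ and $\rho=\max_i\operatorname{dist}(\cdot,X_i)$. In particular, the iterates are Fejér monotone and, for every $m$,*

$$\max_{1\le i\le m}\operatorname{dist}(w^k,X_i)\le\frac{9\operatorname{dist}(z^0,X)}{k+9}.$$

*Proof.* The function $\rho$ is convex and $1$-Lipschitz, and it vanishes exactly on $X$. The proofs of Lemmas 2 and 3 and of Theorems 1 and 2 apply with Lemma 4 in place of Lemma 1. $\square$

## 4 No Fejér monotone acceleration for general fixed point problems

Let $T:\mathcal H\to\mathcal H$ be firmly nonexpansive, with a fixed point at distance $R$ from $z^0$. The main example is the DRM operator

$$T=\tfrac12(\operatorname{Id}+R_{X_2}R_{X_1}),\qquad R_{X_i}=2P_{X_i}-\operatorname{Id}.$$

Its residual $\|z-Tz\|$ is the distance between a point of $X_1$ and a point of $X_2$. The plain iteration of $T$ has residual at most $R/\sqrt{k+1}$. Halpern's iteration has residual at most $R/(k+1)$ [16].

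**Definition 2 (Fejér method).** A *Fejér method* is a rule that computes $z^{k+1}$ from $z^0,Tz^0,\dots,z^k,Tz^k$ and has the following property. For every firmly nonexpansive $T$ on $\mathcal H$, the sequence it generates is Fejér monotone with respect to $\operatorname{Fix}T$.

Memory and computation are unrestricted. The first lemma shows that the steps of such a method nevertheless have a rigid form.

**Lemma 5 (steps of a Fejér method).** *If $\operatorname{Fix}T\neq\varnothing$, the iterates of a Fejér method satisfy*

$$z^{k+1}=z^k-\sum_{j=0}^k\lambda_{kj}(z^j-Tz^j)\qquad\text{with }\lambda_{kj}\ge0. \tag{10}$$

*Proof.* Write $r^j=z^j-Tz^j$ and fix $\bar s\in\operatorname{Fix}T$. Let $v$ satisfy $\langle r^j,v\rangle\le0$ for all $j\le k$, and let $s=\bar s+\tau v$ with $\tau>0$.

Then $\langle r^j,Tz^j-s\rangle\ge\langle r^j,Tz^j-\bar s\rangle\ge0$. So the assignment $z^j\mapsto Tz^j$ for $j\le k$, together with $s\mapsto s$, is a well-defined firmly nonexpansive map on a finite set. By the Kirszbraun–Valentine theorem [4, Chapter 23], it extends to a firmly nonexpansive operator on $\mathcal H$.

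For this operator the method generates the same points $z^0,\dots,z^{k+1}$. Hence $\|z^{k+1}-s\|\le\|z^k-s\|$. Letting $\tau\to\infty$ gives $\langle z^k-z^{k+1},v\rangle\le0$. Farkas' lemma now yields (10). $\square$

The hard operator will be linear, so the iterates will be polynomials. Call $f$ *admissible* if it is a term of a sequence

$$f_0=1,\qquad f_{k+1}(u)=f_k(u)+u\sum_{j\le k}\lambda_{kj}f_j(u),\qquad\lambda_{kj}\ge0 .$$

Each $f_k$ has nonnegative coefficients and degree at most $k$.

**Lemma 6 (growth of admissible polynomials).** *If $f$ is admissible, then $f(\alpha u)\le f(u)^\alpha$ for all $u\ge0$ and $\alpha\ge1$.*

*Proof.* We argue by induction on $k$. Since $1\le f_j(u)\le f_k(u)$ for $j\le k$,

$$
\begin{aligned}
f_{k+1}(\alpha u)&\le f_k(u)^\alpha+\alpha u\sum_j\lambda_{kj}f_j(u)^\alpha\\
&\le f_k(u)^\alpha+\alpha f_k(u)^{\alpha-1}\big(f_{k+1}(u)-f_k(u)\big)\le f_{k+1}(u)^\alpha .
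\end{aligned}
$$

The last step is the convexity of $x\mapsto x^\alpha$. $\square$

We convert this restriction on the real axis into a lower bound on the unit circle $\mathbb T$. The tool is the classical two-constants argument, for which we need an explicit harmonic measure.

**Lemma 7 (a harmonic measure).** *Let $0<\eta\le1$. There exist $\zeta_0=1+u_0$ with $\sqrt\eta/2\le u_0\le1$, and an atomless probability measure $\nu$ on $\mathbb T\cup(-\infty,-1)\cup(\zeta_0,\infty)$, such that:*

**(i)** *$\log|E(\zeta_0)|\le\int\log|E|\,d\nu$ for every nonzero polynomial $E$, with equality for $E(\zeta)=\zeta$;*

**(ii)** *$Y(\zeta):=2|\zeta-1|^2/|\zeta|$ satisfies $\nu(Y>s)\le\eta/s$ for all $s>0$;*

**(iii)** *$\nu(\mathbb T)\ge1/3$.*

*Proof.* Let $a=\eta/8$. On the disc $|\xi|<1$ define

$$x(\xi):=1+a+\frac{2a\xi}{1+\xi^2}.$$

This function omits $(-\infty,1]\cup[1+2a,\infty)$. Hence the equation $Z+1/Z=2x$ defines an analytic function $Z(\xi)$ with $|Z|>1$, and $|x|\le|Z|\le2|x|+1$. Put $\zeta_0:=Z(0)$. Then $u_0^2=2a(1+u_0)$, which gives the bounds on $u_0$.

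The polynomials $1+\xi^2$ and $(1+\xi^2)x(\xi)$ have no common zero. So $(1+\xi^2)Z$ is bounded and bounded away from zero. In particular $Z$ has radial limits almost everywhere.

Let $\nu$ be the law of $Z(e^{i\varphi})$ for uniformly distributed $\varphi$. On the boundary, $x=1+a(1+\sec\varphi)$. It follows that $\nu$ is atomless and is carried by the stated set.

(i) If $E$ has degree $n$, then $(1+\xi^2)^nE(Z)$ is bounded and analytic. For such a function, the logarithm of the modulus at $0$ is at most its boundary mean. Equality holds when the function is also bounded away from zero. Since $\log|1+\xi^2|$ has boundary mean zero, (i) follows.

(ii) On the boundary, $Y=4|x-1|\le\eta/|\cos\varphi|$. The event $|\cos\varphi|<y$ has probability at most $y$.

(iii) With probability $1/2$ we have $\cos\varphi<0$, and then $x\le1$. In that case $Z\in\mathbb T$ unless $x<-1$. The latter forces $Y>8$, which has probability at most $1/8$. $\square$

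**Theorem 4 (lower bound for Fejér methods).** *There is an absolute constant $c>0$ with the following property. For every $N\ge3$ there are two closed subspaces of $\ell^2$ and a unit vector $z^0$ such that their DRM operator $T$ has $\operatorname{Fix}T=\{0\}$, and every sequence of the form (10) satisfies*

$$\min_{0\le k\le N}\|z^k-Tz^k\|\ge\frac c{\sqrt{N\log N}} .$$

*In particular, this holds for every Fejér method.*

*Proof.* Take $\nu$ from Lemma 7 with $\eta=1/(N\log N)$, and let $\beta:=\nu(\mathbb T)$. Let $\mu$ be the average of $\nu|_{\mathbb T}/\beta$ and the normalized arc length on $\mathbb T$.

Regard the complex space $L^2(\mu)$ as a real Hilbert space, isometric to $\ell^2$. The maps $F\mapsto\overline F$ and $F\mapsto\zeta\overline F$ are real-linear isometric involutions, so they are reflections through closed subspaces. The corresponding DRM operator is

$$TF=\tfrac12(1+\zeta)F .$$

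It has $\operatorname{Fix}T=\{0\}$, because $\mu$ is atomless.

Let $z^0\equiv1$ and write $u=\zeta-1$. By (10), each $z^k$ with $k\le N$ equals $f(u)$ for an admissible $f$ of degree at most $N$. Its residual is $\frac12\|E\|_{L^2(\mu)}$, where $E(\zeta):=uf(u)$. We may assume $\|E\|_{L^2(\mu)}\le1$, since otherwise there is nothing to prove.

Put $t:=u_0^{-1}\log f(u_0)\ge0$. By Lemma 6,

$$f(u)\le e^{tu}\qquad\text{for }u\ge u_0. \tag{11}$$

*Step 1: a bound on $t$.* The coefficients of $E$ in powers of $\zeta$ have squares summing to at most $2$. Hence

$$u_0f(u_0)=E(\zeta_0)\le\sqrt{2N+4}\;\zeta_0^{N+1}.$$

Since $u_0\ge\frac12(N\log N)^{-1/2}$, we obtain

$$t\le N+1+u_0^{-1}\log\big(\sqrt{2N+4}/u_0\big)\le C_1N$$

for an absolute constant $C_1$.

*Step 2: bounds off the circle.* Let $W:=\log|E|-t\log|\zeta|$. We have $W(\zeta_0)=\log u_0+t(u_0-\log\zeta_0)\ge\log u_0$. So Lemma 7(i) gives

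$$0\le\int(W-\log u_0)\,d\nu. \tag{12}$$

Off $\mathbb T$, the measure $\nu$ is carried by two sets of real $u$.

- If $u_0<u\le1$, then $u^2\le Y\le1$. By (11),
$$W\le\log u+t\big(u-\log(1+u)\big)\le\tfrac12\log Y+tY .$$
- If $|u|>1$, then $Y\ge|u|$. The coefficients of $f$ are nonnegative, so (11) gives $|f(u)|\le f(1)|u|^N\le e^tY^N$. Thus
$$W\le t+(N+1)\log Y .$$

In both cases,

$$W\le\tfrac12\log Y+(t+N+1)\chi(Y),$$

where $\chi(s):=s$ for $s\le1$ and $\chi(s):=1+\log s$ for $s>1$.

Integrating the tail bound of Lemma 7(ii) gives

$$\int\log^+(Y/\eta)\,d\nu\le1,\qquad\int\chi(Y)\,d\nu\le\eta\Big(2+\log\frac1\eta\Big)\le\frac4N .$$

Using $u_0^2\ge\eta/4$ and Step 1, we conclude that

$$\int_{\mathbb C\setminus\mathbb T}(W-\log u_0)\,d\nu\le\log2+\frac12+\frac{4(t+N+1)}N\le C_2 \tag{13}$$

for an absolute constant $C_2$.

*Step 3: the circle.* On $\mathbb T$ we have $W=\log|E|$. By (12), (13) and the concavity of the logarithm,

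$$-C_2\le\int_{\mathbb T}\log\frac{|E|}{u_0}\,d\nu\le\frac\beta2\log\Big(\frac1{\beta u_0^2}\int_{\mathbb T}|E|^2d\nu\Big)\le\frac\beta2\log\frac{2\|E\|_{L^2(\mu)}^2}{u_0^2}.$$

Since $\beta\ge1/3$, it follows that

$$\|E\|^2_{L^2(\mu)}\ge\tfrac12e^{-6C_2}u_0^2\ge\tfrac18e^{-6C_2}\eta .$$

This is the claimed bound. The statement on Fejér methods follows from Lemma 5. $\square$

**Remark 2 (momentum does not help either).** Consider the inertial iteration, of the type introduced in [1],

$$x^{k+1}=z^k-\lambda_k(z^k-Tz^k),\qquad z^{k+1}=x^{k+1}+\beta_k(x^{k+1}-x^k),\qquad x^0=z^0 .$$

If $\lambda_k,\beta_k\ge0$, an induction shows that $(z^k)$ has the form (10). Theorem 4 therefore applies, however large or adaptive the parameters are. Any method with rate $O(1/k)$ on this class must at times give a negative weight to some residual, as Halpern's iteration does.

**Remark 3 (one example for all horizons).** Let $\mu_N$ be the measure in the proof of Theorem 4. Take $\mu$ proportional to $\sum_{i\ge2}i^{-2}\mu_{2^i}$. This gives a single pair of subspaces and a single starting point for which every sequence (10) satisfies

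$$\|z^k-Tz^k\|\ge c'\,k^{-1/2}(\log k)^{-3/2}\qquad\text{for all }k\ge3 .$$

On the same pair, aCRM has infeasibility $O(1/k)$. A Fejér monotone acceleration thus has to use the projections themselves, and cannot treat the DRM operator as a black box.

## 5 Concluding remarks

Fejér monotonicity costs nothing, up to constants, in the worst-case complexity of convex feasibility. One stored halfspace and a damped step toward a circumcenter give the optimal order, both without an error bound and under every linear or Hölder error bound. For general firmly nonexpansive operators, the same requirement fixes the exponent of the residual at $1/2$ instead of $1$.

Three questions remain. We do not know whether the factor $\sqrt{\log N}$ in Theorem 4 can be removed. We have not optimized the constant in (8). Finally, our results concern the worst case and we report no experiments. In favorable instances the undamped CRM step converges superlinearly [2], and it would be useful to combine that behavior with the guarantees of aCRM.
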